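\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OPT}{\mathsf{OPT}}

\begin{document}
\title{Integrality Gap of 2 for Santa Claus, up to One Small Item}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The \textsc{Santa Claus} problem asks for an assignment of indivisible items that maximizes the value received by the poorest player. Every item has a fixed value, and every player accepts only some of the items. The integrality gap of the configuration LP is at least $2$, and Boehmer and Huang recently bounded it by $3.4$.

We show that the multiplicative loss is exactly $2$ if one small item per player may be lost in addition. If $T^*$ is the value of the LP and $s$ is the largest item value not exceeding the optimum $\OPT$, then
\[
T^*\le 2\,\OPT+2s .
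\]
The item values are arbitrary, and the coefficient of $\OPT$ is best possible. The resulting gap is below $3.4$ whenever $s<0.7\,\OPT$, and it tends to $2$ as $s/\OPT$ tends to $0$. For larger $s$ we do not improve on $3.4$.

The proof is topological but uses no edge explosions. We work with a complex of whole configurations, weight its faces by negative moments of Gamma random variables, and bound its connectivity with the Brascamp--Lieb variance inequality.
\end{abstract}

\section{Introduction}

An instance of \textsc{Santa Claus} consists of a set $P$ of players, a set $I$ of items with values $a(i)>0$, and a set $R_p\subseteq I$ of acceptable items for each $p\in P$. An allocation $A$ gives the players pairwise disjoint sets $A(p)\subseteq R_p$. We write $a(S)$ for the total value of a set $S$, and $\OPT$ for the maximum of $\min_p a(A(p))$ over all allocations.

The standard relaxation is the \emph{configuration LP} of Bansal and Sviridenko~\cite{BS}. For a threshold $T$, let $\mathcal C(T,p)=\{C\subseteq R_p\mid a(C)\ge T\}$. The LP asks for numbers $x_{p,C}\ge0$, indexed by $p\in P$ and $C\in\mathcal C(T,p)$, such that
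\begin{equation}\label{clp}\tag{CLP}
\sum_{C}x_{p,C}\ge1\quad(p\in P),\qquad\qquad
\sum_{p}\sum_{C\ni i}x_{p,C}\le1\quad(i\in I).
\end{equation}
The largest feasible threshold is denoted by $T^*$, and the integrality gap is $T^*/\OPT$.

An item worth more than $\OPT$ lifts a player above the optimum on its own. Our bound depends on the size of the other items, so we put
\[
s:=\max\{a(i)\mid i\in I,\ a(i)\le\OPT\},
\]
with $s=0$ if there is no such item.

\paragraph{Earlier bounds and our contribution.}
Asadpour, Feige and Saberi~\cite{AFS} bounded the gap by $4$ using alternating trees, and refinements of their argument reached $3.808$~\cite{CM}. Haxell and Szab\'o~\cite{HS} brought topology to the problem and obtained $3.534$. Building on their method, Boehmer and Huang~\cite{BH} proved the bound $3.4$.

Better constants are known when only the two values $1$ and $\varepsilon$ occur. For that case Chan, Tang and Wu~\cite{CTW} proved an upper bound of $3$, and they gave instances with gap $2$ for arbitrarily small $\varepsilon$. The upper bound of~\cite{HS} tends to approximately $2.479$ as $\varepsilon/T^*\to0$. Table~\ref{tab} collects these results.

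\begin{table}[h]
\centering
\caption{Upper bounds on $T^*/\OPT$.}\label{tab}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\hline
Source & Bound & Item values\\ \hline
Asadpour, Feige, Saberi~\cite{AFS} & $4$ & arbitrary\\
Cheng, Mao~\cite{CM} & $3.808$ & arbitrary\\
Haxell, Szab\'o~\cite{HS} & $3.534$ & arbitrary\\
Boehmer, Huang~\cite{BH} & $3.4$ & arbitrary\\
Chan, Tang, Wu~\cite{CTW} & $3$ & $1$ and $\varepsilon$\\
Haxell, Szab\'o~\cite{HS} & $2.479$ & $1$ and $\varepsilon$, as $\varepsilon/T^*\to0$\\
\textbf{This paper} & $2+2s/\OPT$ & \textbf{arbitrary}\\ \hline
\end{tabular}
\end{table}

Our main result replaces the factor $3.4$ by the optimal factor $2$, at the price of an additive term.

\begin{theorem}\label{th:main}
Every instance satisfies $T^*\le2\,\OPT+2s$. For every integer $q\ge1$ there is an instance with $s=\OPT/q$ and $T^*\ge2\,\OPT$.
\end{theorem}

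The upper bound comes from a guarantee for each individual player. Here the items may be split into a set $F$ of \emph{fat} items and a set $J$ of \emph{thin} items in any way.

\begin{theorem}\label{th:one}
Let \eqref{clp} be feasible for $T>0$, and let $I=F\sqcup J$. There is an allocation $A$ in which every player $p$ receives a fat item or satisfies
\[
a\bigl(A(p)\cup\{j\}\bigr)>T/2\qquad\text{for some } j\in R_p\cap J .
\]
The constant $1/2$ cannot be increased.
\end{theorem}

It follows that a large gap can only be caused by items whose values lie in a window around $T^*/4$.

\begin{corollary}\label{cor:window}
Let $2\le\rho\le4$. If no item has a value strictly between $(\frac12-\frac1\rho)T^*$ and $\frac1\rho T^*$, then $T^*\le\rho\cdot\OPT$.
\end{corollary}

These results do not lower the worst-case constant. Together with~\cite{BH} they bound the gap by $\min\{3.4,\ 2+2s/\OPT\}$, and the second term is the smaller one exactly when $s<0.7\,\OPT$. What they settle is the limiting gap as $s/\OPT\to0$, with any number of distinct values and with no restriction on the items worth more than $\OPT$. Like the proofs in~\cite{HS,BH}, ours does not give a polynomial-time algorithm for finding the allocation.

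\paragraph{Our technique.}
We keep the outer frame of~\cite{HS,BH}. A topological version of Hall's theorem reduces the problem to a lower bound on a connectivity parameter $\eta$, and each fat item contributes one unit to $\eta$. In those papers the remaining vertices are minimal bundles of thin items, and $\eta$ is bounded by counting explosions of pairs of conflicting bundles. An explosion gains one unit of $\eta$, but it may use up the items of two bundles.

We instead take whole configurations as vertices. After scaling to $T=2$, a set of configurations is a face if the items can be shared fractionally so that each configuration keeps value more than $1$. We then attach to each thin item $j$ an independent Gamma variable $\gamma_j$ with mean $a(j)$. A set $\sigma$ of configurations turns out to be a face exactly when
\[
\EE\prod_{C\in\sigma}\frac1{\sum_{j\in C}\gamma_j}
\]
is finite. These expectations define a norm on chains. We take a cycle of least norm in a nonzero homology class and apply the Brascamp--Lieb inequality to the conditions expressing its minimality. In the resulting estimate, one unit of $\eta$ uses up only one unit of value, which gives the factor $2$. Indivisibility enters only in a final rounding step, and this step is the source of the additive term.

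\paragraph{Related work.}
Proving that real homology vanishes by an estimate on harmonic cycles goes back to Garland~\cite{Ga}. The theorem of Aharoni, Berger and Meshulam~\cite{ABM} used in~\cite{BH} is of this kind. It applies to flag complexes, and our complex need not be flag. Our estimate is modelled on the proof of Skoda's $L^2$ division theorem~\cite{Sk}, with the Brascamp--Lieb inequality~\cite{BL} in place of H\"ormander's estimate. Describing a polyhedral condition by the finiteness of an integral is familiar from multiplier ideals of monomial ideals~\cite{Ho}. No complex analysis is needed below. The final rounding is the forest rounding of Lenstra, Shmoys and Tardos~\cite{LST}, which Bez\'akov\'a and Dani~\cite{BD} applied to max-min allocation.

\paragraph{Roadmap.}
Section~\ref{sec:pre} states the tools. Section~\ref{sec:div} proves the connectivity bound and deduces the factor $2$ when thin items can be split. Section~\ref{sec:round} rounds this solution and shows that the factor is optimal.

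\section{Preliminaries}\label{sec:pre}

\paragraph{Notation.}
For a vector $z$ and a set $S$ of indices we write $z(S)=\sum_{i\in S}z_i$ and $z^S=\prod_{i\in S}z_i$. We abbreviate $S\cup\{v\}$ by $S+v$ and $S\setminus\{v\}$ by $S-v$.

\paragraph{Chains.}
Let $V$ be a finite ordered set. The exterior algebra of $\RR^V$ has an orthonormal basis $(e_\sigma)_{\sigma\subseteq V}$. For $v\in\omega\subseteq V$, define the sign $[\omega:v]$ by $e_v\wedge e_{\omega-v}=[\omega:v]\,e_\omega$. For $u\in\RR^V$, let $\iota_u$ be the adjoint of $\psi\mapsto u\wedge\psi$. In coordinates,
\[
(u\wedge\psi)_\omega=\sum_{v\in\omega}[\omega:v]\,u_v\,\psi_{\omega-v},
\qquad
(\iota_u\psi)_\tau=\sum_{v\notin\tau}[\tau+v:v]\,u_v\,\psi_{\tau+v}.
\]
The standard relation $\iota_u(u\wedge\psi)+u\wedge\iota_u\psi=|u|^2\psi$ gives
\begin{equation}\label{eq:wedge}
|u\wedge\psi|^2+|\iota_u\psi|^2=|u|^2\,|\psi|^2 .
\end{equation}

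A \emph{complex} $K$ on $V$ is a family of subsets of $V$, called faces, that contains $\emptyset$ and is closed under taking subsets. Its chains are the linear combinations of the $e_\sigma$ with $\sigma\in K$. Its boundary operator is $\partial=\iota_{\mathbf 1}$, where $\mathbf 1$ is the all-ones vector.

\paragraph{The connectivity parameter $\eta$.}
We use reduced homology with real coefficients and set
\[
\eta(K)=\min\{k\ge0\mid\widetilde H_{k-1}(K;\RR)\ne0\},
\]
with $\eta(K)=\infty$ if all these groups vanish. Thus $\eta(K)$ is the least $k$ for which some cycle supported on faces of size $k$ is not a boundary. A complex with a nonempty face has $\eta\ge1$. The join of complexes $K,K'$ on disjoint sets is $K*K'=\{\sigma\cup\sigma'\mid\sigma\in K,\ \sigma'\in K'\}$. By the K\"unneth formula,
\begin{equation}\label{eq:join}
\eta(K*K')=\eta(K)+\eta(K').
\end{equation}
We need the homological form of the topological Hall theorem.

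\begin{theorem}[Aharoni and Haxell~\cite{AH}; Meshulam~\cite{Me1,Me2}]\label{th:hall}
Let $K$ be a complex on $\bigsqcup_{p\in P}V^p$. For $Q\subseteq P$, let $K|_Q$ consist of the faces contained in $\bigcup_{p\in Q}V^p$. If $\eta(K|_Q)\ge|Q|$ for all $Q\subseteq P$, then some face of $K$ contains exactly one element of each $V^p$.
\end{theorem}

\paragraph{Gamma variables and the variance inequality.}
A Gamma variable of shape $b>0$ has density proportional to $t^{b-1}e^{-t}$ on $(0,\infty)$. Its moment of order $r$ equals $\Gamma(b+r)/\Gamma(b)$ if $b+r>0$, and is infinite otherwise. If $\gamma_1,\dots,\gamma_n$ are independent Gamma variables, then their sum $G$ is a Gamma variable whose shape is the sum of their shapes. Moreover, $G$ is independent of $(\gamma_1/G,\dots,\gamma_n/G)$.

\begin{theorem}[Brascamp and Lieb~{\cite[Theorem 4.1]{BL}}]\label{th:bl}
Let $\mu$ be a probability measure on $\RR^n$ with density proportional to $e^{-U}$, where $U$ is smooth and $\nabla^2U$ is positive definite everywhere. Then every smooth $f\in L^2(\mu)$ satisfies
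\[
\operatorname{Var}_\mu(f)\le\int\bigl\langle(\nabla^2U)^{-1}\nabla f,\nabla f\bigr\rangle\,d\mu .
\]
\end{theorem}

\section{An integrality gap of 2 for divisible thin items}\label{sec:div}

Let $V$ be a finite set, and let $C_v\subseteq J$ be a nonempty set of items for each $v\in V$. Different elements of $V$ may have the same set. For $\tau\subseteq V$, write $N(\tau)=\bigcup_{v\in\tau}C_v$.

\begin{definition}[Sharing complex]
The complex $\Delta(V)$ consists of all $\sigma\subseteq V$ such that $a(N(\tau))>|\tau|$ for every nonempty $\tau\subseteq\sigma$.
\end{definition}

Let $\sigma\in\Delta(V)$. There is a $\theta>1$ with $a(N(\tau))\ge\theta|\tau|$ for all $\tau\subseteq\sigma$. By the max-flow min-cut theorem, there are numbers $y_{vj}\ge0$, vanishing unless $j\in C_v$, such that
\begin{equation}\label{eq:flow}
\sum_{j\in J}y_{vj}=\theta\quad(v\in\sigma),\qquad\qquad
\sum_{v\in\sigma}y_{vj}\le a(j)\quad(j\in J).
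\end{equation}
So the members of a face can share the items in such a way that each receives value more than $1$.

Most of this section is devoted to the following bound.

\begin{theorem}\label{th:eta}
Let $x_v>0$ for $v\in V$, and suppose that $\sum_{v:\,j\in C_v}x_v\le1$ for every $j\in J$. Then
\[
\eta(\Delta(V))\ \ge\ \sum_{v\in V}x_v\bigl(a(C_v)-1\bigr).
\]
\end{theorem}

The statement is trivial for $V=\emptyset$. In its proof we therefore assume that $V$, and hence $J$, is nonempty.

\subsection{Weights on the faces}

Let $(\gamma_j)_{j\in J}$ be independent Gamma variables, where $\gamma_j$ has shape $a(j)$. For $v\in V$ and $\sigma\subseteq V$, define
\[
\ell_v=\gamma(C_v),\qquad h_\sigma=\prod_{v\in\sigma}\frac1{\ell_v},\qquad Z(\sigma)=\EE[h_\sigma]\in(0,\infty].
\]

\begin{lemma}\label{lem:finite}
$Z(\sigma)$ is finite if and only if $\sigma\in\Delta(V)$.
\end{lemma}
\begin{proof}
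Let $\sigma$ be a face, and take $\theta$ and $y$ from \eqref{eq:flow}. A weighted geometric mean of positive numbers is at most their sum, so $\ell_v\ge\prod_j\gamma_j^{y_{vj}/\theta}$ for $v\in\sigma$. Put $b_j=\sum_{v\in\sigma}y_{vj}/\theta$. Then $b_j<a(j)$, and hence
\[
Z(\sigma)\le\prod_{j\in J}\EE\bigl[\gamma_j^{-b_j}\bigr]<\infty .
\]

If $\sigma$ is not a face, choose a nonempty $\tau\subseteq\sigma$ with $a(N(\tau))\le|\tau|$. Let $G=\gamma(N(\tau))$ and $G'=\gamma(J\setminus N(\tau))$. These variables are independent, and $G'\le1$ has positive probability. When $G\le1$ and $G'\le1$, we have $h_\sigma\ge2^{-|\sigma|}G^{-|\tau|}$. Since $G$ has shape at most $|\tau|$, the expectation of $G^{-|\tau|}$ over the event $G\le1$ is infinite. Thus $Z(\sigma)=\infty$. \qed
\end{proof}

For a face $\sigma$, let $\EE_\sigma[f]=\EE[fh_\sigma]/Z(\sigma)$. The next lemma says that, under this tilted expectation, each member of $\sigma$ uses up exactly one unit of value.

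\begin{lemma}\label{lem:means}
Let $\sigma\in\Delta(V)$. Then $\EE_\sigma[\gamma_j]\le a(j)$ for all $j\in J$, and
\[
\sum_{j\in J}\bigl(a(j)-\EE_\sigma[\gamma_j]\bigr)=|\sigma| .
\]
Consequently, for $x$ as in Theorem~\ref{th:eta},
\begin{equation}\label{eq:means}
\EE_\sigma\Bigl[\sum_{v\in V}x_v\ell_v\Bigr]\ \ge\ \sum_{v\in V}x_v\,a(C_v)-|\sigma| .
\end{equation}
\end{lemma}
\begin{proof}
Let $k=|\sigma|$ and $G=\gamma(J)$, and note that $a(J)>k$. The function $h_\sigma$ equals $G^{-k}$ times a function of $\gamma/G$, and $\gamma/G$ is independent of $G$. Therefore
\[
\EE_\sigma[G]=\frac{\EE[G^{1-k}]}{\EE[G^{-k}]}=a(J)-k,
\]
which is the claimed identity.

Next fix all coordinates other than $\gamma_j$. Then $h_\sigma$ is a nonincreasing function $H$ of $\gamma_j$, so
\[
(\gamma_j-a(j))\,H(\gamma_j)\le(\gamma_j-a(j))\,H(a(j)).
\]
The right-hand side has mean zero. Averaging over the other coordinates gives $\EE_\sigma[\gamma_j]\le a(j)$.

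Finally, let $d_j=\sum_{v:\,j\in C_v}x_v\le1$. Then
\[
\sum_vx_v\,a(C_v)-\EE_\sigma\Bigl[\sum_vx_v\ell_v\Bigr]
=\sum_jd_j\bigl(a(j)-\EE_\sigma[\gamma_j]\bigr)\le k,
\]
because the terms $a(j)-\EE_\sigma[\gamma_j]$ are nonnegative and add up to $k$. \qed
\end{proof}

We also need a variance inequality for these weights. It is important that it holds for non-faces as well, and that it then needs no assumption on the mean.

\begin{lemma}\label{lem:var}
Let $\omega\subseteq V$, and let $f=\sum_j\beta_j\gamma_j$ be a linear function for which $\EE[|f|h_\omega]$ is finite. If $\omega\notin\Delta(V)$ or $\EE[fh_\omega]=0$, then
\[
\EE[f^2h_\omega]\ \le\ \EE\Bigl[h_\omega\sum_{j\in J}\beta_j^2\gamma_j\Bigr].
\]
\end{lemma}
\begin{proof}
For $\varepsilon>0$, let $h^{(\varepsilon)}=\prod_{v\in\omega}(\ell_v+\varepsilon)^{-1}$. This function is bounded. Tilt the distribution of $\gamma$ by $h^{(\varepsilon)}$ and pass to the coordinates $t_j=\log\gamma_j$. The resulting probability measure on $\RR^J$ has density proportional to $e^{-U}$, where
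\[
U(t)=\sum_{j\in J}\bigl(e^{t_j}-a(j)\,t_j\bigr)+\sum_{v\in\omega}\log\Bigl(\varepsilon+\sum_{j\in C_v}e^{t_j}\Bigr).
\]
The logarithm of a sum of exponentials is convex, so $\nabla^2U\succeq\operatorname{diag}(\gamma_j)$. It follows that $(\nabla^2U)^{-1}\preceq\operatorname{diag}(1/\gamma_j)$. Also $\partial f/\partial t_j=\beta_j\gamma_j$. Applying Theorem~\ref{th:bl} and multiplying by $\EE[h^{(\varepsilon)}]$, we obtain
\begin{equation}\label{eq:eps}
\EE[f^2h^{(\varepsilon)}]-\frac{\EE[fh^{(\varepsilon)}]^2}{\EE[h^{(\varepsilon)}]}
\ \le\ \EE\Bigl[h^{(\varepsilon)}\sum_j\beta_j^2\gamma_j\Bigr].
\end{equation}

Let $\varepsilon$ decrease to $0$, so that $h^{(\varepsilon)}$ increases to $h_\omega$. By dominated convergence, $\EE[fh^{(\varepsilon)}]$ tends to the finite number $\EE[fh_\omega]$. By monotone convergence, $\EE[h^{(\varepsilon)}]$ tends to $Z(\omega)>0$. The fraction in \eqref{eq:eps} therefore tends to $0$: either its numerator tends to $0$, or its denominator tends to infinity by Lemma~\ref{lem:finite}. Monotone convergence for the other two terms finishes the proof. \qed
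\end{proof}

\subsection{Lower-bounding $\eta$}

\begin{proof}[of Theorem~\ref{th:eta}]
We may assume that $k=\eta(\Delta(V))$ is finite. On chains supported on faces of size $k$, consider the Euclidean norm
\[
\|c\|^2=\sum_{\sigma\in\Delta(V),\ |\sigma|=k}\frac{Z(\sigma)}{x^\sigma}\,c_\sigma^2 .
\]
Its coefficients are finite by Lemma~\ref{lem:finite}. Choose a nonzero class in $\widetilde H_{k-1}(\Delta(V);\RR)$, and let $c$ be the cycle of least norm in this class. Then $c\ne0$, and $c$ is orthogonal to all boundaries. Put $g_\sigma=c_\sigma/x^\sigma$, with $g_\sigma=0$ for non-faces. Orthogonality to $\partial e_\omega$ reads
\begin{equation}\label{eq:orth}
\sum_{v\in\omega}[\omega:v]\,g_{\omega-v}\,Z(\omega-v)=0
\qquad\text{for every face $\omega$ of size $k+1$.}
\end{equation}

\emph{Step 1: one inequality for each set of size $k+1$.}
For every $\omega\subseteq V$ of size $k+1$, whether or not it is a face, define
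\[
f_\omega=\sum_{v\in\omega}[\omega:v]\,g_{\omega-v}\,\ell_v=\sum_{j\in J}\beta_{\omega j}\gamma_j,
\qquad\text{where}\quad
\beta_{\omega j}=\sum_{v\in\omega:\ j\in C_v}[\omega:v]\,g_{\omega-v}.
\]
We have $\ell_vh_\omega=h_{\omega-v}$, and $g_{\omega-v}$ vanishes unless $\omega-v$ is a face. Hence $\EE[|f_\omega|h_\omega]$ is finite. If $\omega$ is a face, then $\EE[f_\omega h_\omega]$ is the sum in \eqref{eq:orth}, and so it is zero. Thus Lemma~\ref{lem:var} applies to every $\omega$. Summing with weights $x^\omega$ gives
\begin{equation}\label{eq:sum}
\EE\Bigl[\sum_\omega x^\omega h_\omega f_\omega^2\Bigr]
\ \le\ \EE\Bigl[\sum_{j\in J}\gamma_j\sum_\omega x^\omega h_\omega\beta_{\omega j}^2\Bigr].
\end{equation}

\emph{Step 2: rewriting the sums as wedge products.}
Define the following random elements of the exterior algebra:
\[
\psi=\sum_{|\sigma|=k}g_\sigma\sqrt{x^\sigma h_\sigma}\;e_\sigma,\qquad
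u=\sum_{v\in V}\sqrt{x_v\ell_v}\;e_v,\qquad
u^{(j)}=\sum_{v:\,j\in C_v}\sqrt{x_v/\ell_v}\;e_v .
\]
Using $h_{\omega-v}=\ell_vh_\omega$ and $x^\omega=x_vx^{\omega-v}$, we find
\[
(u\wedge\psi)_\omega=\sqrt{x^\omega h_\omega}\;f_\omega,\qquad\qquad
(u^{(j)}\wedge\psi)_\omega=\sqrt{x^\omega h_\omega}\;\beta_{\omega j}.
\]
So \eqref{eq:sum} becomes
\begin{equation}\label{eq:key}
\EE\bigl[|u\wedge\psi|^2\bigr]\ \le\ \EE\Bigl[\sum_{j\in J}\gamma_j\,|u^{(j)}\wedge\psi|^2\Bigr].
\end{equation}
We also record that
\[
\EE\bigl[|\psi|^2\bigr]=\sum_\sigma g_\sigma^2x^\sigma Z(\sigma)=\|c\|^2,
\]
where here and below $\sigma$ runs over the faces of size $k$.

\emph{Step 3: the right-hand side of \eqref{eq:key}.}
For every outcome of $\gamma$,
\[
\sum_{j\in J}\gamma_j\,|u^{(j)}|^2=\sum_{v\in V}\frac{x_v}{\ell_v}\sum_{j\in C_v}\gamma_j=x(V).
\]
By \eqref{eq:wedge}, $|u^{(j)}\wedge\psi|^2\le|u^{(j)}|^2|\psi|^2$. The right-hand side of \eqref{eq:key} is therefore at most $x(V)\,\|c\|^2$.

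\emph{Step 4: the left-hand side of \eqref{eq:key}.}
We claim that $\iota_u\psi=0$ for every outcome of $\gamma$. This is trivial if $k=0$. Otherwise, for $\tau$ of size $k-1$,
\[
(\iota_u\psi)_\tau
=\sqrt{x^\tau h_\tau}\,\sum_{v\notin\tau}[\tau+v:v]\,x_v\,g_{\tau+v}
=\sqrt{h_\tau/x^\tau}\;(\partial c)_\tau=0,
\]
since $c$ is a cycle. Now \eqref{eq:wedge} gives $|u\wedge\psi|^2=|u|^2|\psi|^2$, where $|u|^2=\sum_vx_v\ell_v$. By \eqref{eq:means},
\[
\EE\bigl[|u\wedge\psi|^2\bigr]
=\sum_\sigma g_\sigma^2x^\sigma Z(\sigma)\;\EE_\sigma\Bigl[\sum_vx_v\ell_v\Bigr]
\ \ge\ \Bigl(\sum_vx_v\,a(C_v)-k\Bigr)\|c\|^2 .
\]

Inserting the bounds of Steps 3 and 4 into \eqref{eq:key} and dividing by $\|c\|^2>0$ yields $\sum_vx_v\,a(C_v)-k\le x(V)$. This is the assertion. \qed
\end{proof}

\subsection{Choosing one configuration per player}

\begin{theorem}\label{th:div}
Let \eqref{clp} be feasible for $T>0$, and let $I=F\sqcup J$. One can give distinct acceptable fat items to some of the players, and divide the thin items fractionally among the others, so that each of the others receives acceptable items of total value more than $T/2$.
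\end{theorem}
\begin{proof}
Scale the values so that $T=2$, and fix a feasible solution $x$. For a player $p$, let $V^p$ consist of
\begin{itemize}
\item a \emph{fat vertex} $(p,i)$ for each $i\in R_p\cap F$, and
\item a \emph{thin vertex} $v=(p,C)$ for each $C\subseteq J$ with $x_{p,C}>0$. For such a vertex we set $C_v=C$ and $x_v=x_{p,C}$.
\end{itemize}
Let $K$ be the complex of all sets of vertices whose fat vertices use distinct items and whose thin vertices form a face of the sharing complex.

Fix $Q\subseteq P$. Let $V_Q$ be the set of thin vertices of the players in $Q$, and let $F_Q=F\cap\bigcup_{p\in Q}R_p$. The complex $K|_Q$ is the join of $\Delta(V_Q)$ with one nonempty set of isolated points for each item of $F_Q$. By \eqref{eq:join},
\[
\eta(K|_Q)\ge|F_Q|+\eta(\Delta(V_Q)).
\]
The configurations of the players in $Q$ have total weight at least $|Q|$. By the item constraints, those that contain a fat item have total weight at most $|F_Q|$. Hence $x(V_Q)\ge|Q|-|F_Q|$. The item constraints also give the hypothesis of Theorem~\ref{th:eta}. Since $a(C_v)\ge2$ for all $v\in V_Q$, that theorem yields
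\begin{equation}\label{eq:use}
\eta(\Delta(V_Q))\ \ge\ \sum_{v\in V_Q}x_v\bigl(a(C_v)-1\bigr)\ \ge\ x(V_Q)\ \ge\ |Q|-|F_Q| .
\end{equation}

Thus $\eta(K|_Q)\ge|Q|$ for all $Q$. By Theorem~\ref{th:hall}, some face of $K$ has exactly one vertex for each player. A player with a fat vertex takes the corresponding item. The other players share the thin items according to \eqref{eq:flow}, and each receives value more than $1=T/2$. \qed
\end{proof}

\section{Rounding and tightness}\label{sec:round}

We first make the assignment of thin items integral, following~\cite{LST,BD}.

\begin{proof}[of the existence statement in Theorem~\ref{th:one}]
Take the assignment of Theorem~\ref{th:div}, and let $P'$ be the set of players without a fat item. For $p\in P'$ and $j\in J$, let $y_{pj}$ be the value that $p$ receives from $j$. Then $\sum_jy_{pj}>T/2$ and $\sum_py_{pj}\le a(j)$.

Consider the bipartite graph on $P'\sqcup J$ whose edges are the pairs with $y_{pj}>0$. If it contains a cycle, alternately increase and decrease $y$ along the cycle by the same amount until some edge disappears. This preserves the sum at every player and at every item. We may therefore assume that the graph is a forest.

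Root every tree that has an edge at one of its players, and give each item of the tree to its parent. A player $p\in P'$ then receives all adjacent items except its own parent, if it has one. The adjacent items belong to $R_p\cap J$ and have total value at least $\sum_jy_{pj}>T/2$. Let $j$ be the parent of $p$, or any adjacent item if $p$ is a root. Then $a(A(p)\cup\{j\})>T/2$. \qed
\end{proof}

\begin{proof}[of the upper bound in Theorem~\ref{th:main}]
We may assume that $T^*>0$. Apply Theorem~\ref{th:one} with $T=T^*$ and $F=\{i\in I\mid a(i)>\OPT\}$. In the resulting allocation, as in any allocation, some player $p$ has $a(A(p))\le\OPT$. This player holds no fat item. Hence $T^*/2<a(A(p))+s\le\OPT+s$. \qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:window}]
Assume again that $T^*>0$, and apply Theorem~\ref{th:one} with $T=T^*$ and $F=\{i\in I\mid a(i)\ge T^*/\rho\}$. By the hypothesis, every thin item has value at most $(\frac12-\frac1\rho)T^*$. So every player, with or without a fat item, receives value at least $T^*/\rho$. \qed
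\end{proof}

It remains to show that the factor $2$ is optimal. Instances with gap $2$ and arbitrarily small thin items are due to Chan, Tang and Wu~\cite{CTW}. For completeness we give one that covers both of our tightness claims.

\begin{proof}[of tightness in Theorems~\ref{th:main} and~\ref{th:one}]
Fix $q\ge1$. Take $2q$ disjoint \emph{pools}, each consisting of $2q+1$ thin items of value $1$. Add $2q-1$ fat items of value $2q$. Every pool has two players, who accept the items of that pool and all fat items.

Let each player put weight $\frac1{4q}$ on each of the $2q-1$ fat singletons, and on each of the $2q+1$ subsets of size $2q$ of its pool. The total weight of a player is $1$. A fat item is used once by each of the $4q$ players, and a thin item is used $2q$ times by each of two players. So every item has load $1$, and $T^*\ge2q$.

In any allocation, at least $2q+1$ of the $4q$ players receive no fat item. Two of them belong to the same pool, and one of these two receives value at most $q$. Splitting every pool between its two players gives everybody at least $q$. Hence $\OPT=q$ and $s=1$, as Theorem~\ref{th:main} requires.

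Moreover, in any allocation some player without a fat item has value at most $q+1$ even after one thin item is added. Since $(q+1)/(2q)\to1/2$, the constant in Theorem~\ref{th:one} cannot be increased. \qed
\end{proof}

The same instances show that Theorem~\ref{th:div} is tight, because splitting the thin items cannot raise the minimum above $q+\frac12$.

\begin{remark}
Inequality \eqref{eq:use} only needs the thin sets of each player to have value at least $T$ on average. Theorems~\ref{th:one} and~\ref{th:div} therefore also hold for a compact LP of the kind introduced by Davies, Rothvoss and Zhang~\cite{DRZ}. In this LP each player $p$ has a variable $t_p\in[0,1]$ and receives acceptable fat items to a total extent of $1-t_p$. The player also receives fractions $z_{pj}\le t_p$ of acceptable thin items, with $\sum_ja(j)z_{pj}\ge Tt_p$. Each item is used to an extent of at most $1$.

To apply our proof, use the sets $\{j\mid z_{pj}\ge\lambda\}$ for $0<\lambda\le t_p$, each weighted by the length of its interval of values $\lambda$. These sets have total weight $t_p$ and put load $z_{pj}$ on item $j$. For $T=2$, the nonempty ones contribute at least $t_p$ to the bound of Theorem~\ref{th:eta}. Finally, $\sum_{p\in Q}t_p\ge|Q|-|F_Q|$ as before.
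\end{remark}

\paragraph{Open problems.}
The main question left open is the best coefficient of $s$ in Theorem~\ref{th:main}. Any coefficient below $1.4$ would lower the bound of~\cite{BH} on all instances. Our proof pays for indivisibility only after the configurations have been chosen, and progress seems to require a version of Theorem~\ref{th:eta} for a complex whose faces already admit integral allocations. It would also be interesting to find the allocation of Theorem~\ref{th:one} efficiently.

\end{document}
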